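\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Observers of the special relativistic electric and magnetic fields in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The coordinate components of $F_{ab}$ are often read as the electric and magnetic fields in curved spacetime. Hwang and Noh argued, by counting degrees of freedom, that no observer measures these fields in any gauge. We determine how far this holds when the gauge and the observer may depend on the fields. Without expanding in the metric, we show that any two independent analytic fields in an analytic spacetime have, locally, a common gauge and a common observer for which the reading is exact. For one non-null field, smoothness suffices. Under explicit genericity conditions, one can instead match one field with the normal observer of any given slicing, or match it together with its charge and current densities. The number two is sharp: at every event with nonzero curvature there are three independent fields for which no gauge and no observer work. There is also a single source-free field, vanishing at that event, with the same property.

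\end{abstract}

\maketitle

%
%
%
\section{Introduction}

An electromagnetic (EM) field splits into electric and magnetic parts only after an observer has been named. In an inertial chart of Minkowski spacetime the observer comes with the coordinates, and $\bE$ and $\bB$ can be read off the field strength tensor $F_{ab}$. Einstein noticed that the same reading keeps the homogeneous Maxwell equations in their flat form in any metric \cite{Einstein}. It is therefore widely used in EM searches for gravitational waves, where gravity then enters, like the axion, only through the inhomogeneous equations \cite{Berlin,Domcke}. We call it the special relativistic definition.

Hwang and Noh \cite{HN1} objected that this definition belongs to no observer. Working to second order in perturbations, they noted that a four-velocity has three free components and cannot in general satisfy six relations. They concluded that the accompanying charge and current densities are undefined, and recommended the normal frame. In \cite{HN2} they treated general metrics and observers, and stated that the conclusion holds in every gauge. Other work projects $F_{ab}$ on the observer's tetrad \cite{Obukhov,RSS,Gue,Carneiro}. The coordinate components are then regarded as measured only in special places, such as the central worldline of Fermi coordinates \cite{RSS}.

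The objection is correct if one observer has to serve all fields at once. An experiment, however, contains one field or a few, and the count leaves out the four coordinate functions and the orientation of the observer's axes. For how many given fields can the definition be made exact throughout an open region?

Here we show that the answer is two. One nonvanishing field can be accommodated locally (Theorems \ref{T1} and \ref{T2}), and so can two independent fields (Theorem \ref{T2}). The objections about the four-velocity and the sources can both be met (Theorem \ref{T3}). In the other direction, the counting argument is replaced by curvature obstructions valid in all gauges, for three independent fields (Theorem \ref{T4}) and for one field with a zero (Theorem \ref{T5}).

Our problem amounts to finding a flat metric algebraically related to a curved one. In this it resembles the flat deformation theorem of Llosa and Soler \cite{LS,LC}, also proved with the Cauchy--Kovalevskaya theorem. There a two-form is among the unknowns, whereas ours is given. For smooth data we borrow the strategy used by DeTurck and Yang for prescribed principal strains \cite{DY}: a diagonal hyperbolic linearization followed by the Nash--Moser theorem. This is carried out in Appendix \ref{sec:smooth}. Appendix \ref{sec:jets} constructs the source-free fields we need.

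%
%
%
\section{Frame and gauge dependence}

The signature is $(-+++)$, $x^0=ct$, and $i,j,\dots$ are spatial indices. In a positively oriented chart $x^a$ the special relativistic fields are defined by
\be
   F_{0i}=-\hat E_i,\qquad F_{ij}=\epsilon_{ijk}\hat B_k .
   \label{SR}
\ee
An observer is a smooth, right-handed orthonormal tetrad field $e_a$ with future-directed four-velocity $U=e_0$. It measures \cite{RSS}
\bea
   &&E_i=F(e_i,e_0),\quad B_i=\tfrac12\epsilon_{ijk}F(e_j,e_k),
   \nonumber\\
   &&\varrho c=-J\cdot e_0,\quad j_i=J\cdot e_i .
   \label{measured}
\eea
These $E_i$ and $B_i$ are the components of $F_{ab}U^b$ and $F^*_{ab}U^b$ on the observer's axes. References \cite{HN1,HN2} use the coordinate components of the same covectors; Theorem \ref{T3}(a) covers that convention.

We say that a chart and an observer {\it match} $F$ in a region if $\hat\bE=\bE$ and $\hat\bB=\bB$ throughout it. The condition is linear in $F$. External currents are allowed unless we say otherwise.

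Put $\bZ=\bE+i\bB$. Lorentz transformations act on $\bZ$ as $SO(3,\mathbb C)$. A field is non-null where $\bZ\cdot\bZ\ne0$. We call several fields {\it independent} at an event if their vectors $\bZ$ are linearly independent over $\mathbb C$ there.

Each chart defines a flat metric $\hat g=\eta_{ab}dx^adx^b$. With $\langle F,F'\rangle_g=\frac12g^{ac}g^{bd}F_{ab}F'_{cd}$, we have
\bea
   &&\langle F,F'\rangle_g=\bB\cdot\bB'-\bE\cdot\bE',
   \nonumber\\
   &&\langle F,F'\rangle_{\hat g}=\hat\bB\cdot\hat\bB'-\hat\bE\cdot\hat\bE',
   \label{inv}\\
   &&\hat\bE\cdot\hat\bB'+\hat\bE'\cdot\hat\bB
   =\sqrt{-g}\,(\bE\cdot\bB'+\bE'\cdot\bB).
   \nonumber
\eea
The last line is $F\wedge F'$ evaluated in the two bases. For fields $F_\alpha$, the conditions
\bea
   &&\sqrt{-g}=1,
   \label{vol}\\
   &&\langle F_\alpha,F_\beta\rangle_{\hat g}=\langle F_\alpha,F_\beta\rangle_g
   \label{gram}
\eea
therefore imply $\hat\bZ_\alpha\cdot\hat\bZ_\beta=\bZ_\alpha\cdot\bZ_\beta$. Equation (\ref{gram}) is necessary for matching. The following standard fact recovers the observer from the invariants.

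\begin{lemma}\label{L1}
Let a Lie group $G$ act linearly on $V$, and let $I:V\to\mathbb R^r$ be an invariant polynomial map. Suppose that at $z_0$ the rank of $dI$ is $r$ and the orbit has dimension $\dim V-r$. Then pairs $(z,\hat z)$ near $(z_0,z_0)$ with $I(z)=I(\hat z)$ satisfy $\hat z=\Lambda z$, with $\Lambda\in G$ analytic in the pair and equal to $1$ at $(z_0,z_0)$.
\end{lemma}

Indeed, these pairs form a manifold of dimension $2\dim V-r$. The map $(\Lambda,z)\mapsto(z,\Lambda z)$ into it has that rank at $(1,z_0)$, so it has a local analytic section.

We take $z$ to be the components in a reference tetrad and $\hat z$ the coordinate components. Then $\Lambda$ turns the reference tetrad into a matching one. The lemma applies to one nonzero field, with $r=2$, and to two independent fields, with $r=6$. In both cases the products $\delta\bZ_\alpha\cdot\bZ_\beta$ can be chosen freely, so $dI$ is onto. A generator ${\bf c}\in\mathbb C^3$ fixes $\bZ$ only if ${\bf c}\parallel\bZ$, so the orbits have real dimension $4$ and $6$, as required.

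It remains to find the chart. Fix an event $p$ and coordinates $y^a$ centered there, with $\partial/\partial y^a$ an observer's tetrad at $p$. We write $O(n)$ for $O(|y|^n)$ and seek $x^a=y^a+\chi^a(y)$. A variation $\delta x^a=\xi^a$ at a fixed event gives $\delta\hat g_{ab}=2\hat\nabla_{(a}\xi_{b)}$. Hence
\bea
   &&\delta\ln\det(\partial x/\partial y)=\hat\nabla_a\xi^a,
   \label{var}\\
   &&\delta\langle F_\alpha,F_\beta\rangle_{\hat g}
   =-2T_{\alpha\beta}^{ab}\hat\nabla_a\xi_b
   -\langle F_\alpha,F_\beta\rangle_{\hat g}\hat\nabla_a\xi^a,
   \nonumber
\eea
where, with indices moved by $\hat g$,
\be
   T_{\alpha\beta}^{ab}=F_\alpha^{c(a}F_{\beta\,c}{}^{b)}
   -\tfrac12\hat g^{ab}\langle F_\alpha,F_\beta\rangle_{\hat g}.
\ee
For one field this is the Maxwell stress tensor $T$. If the field is non-null, then $T=\rho(\Pi_2-\Pi_1)$ with $\rho>0$, where $\Pi_1$ and $\Pi_2$ project on the timelike and spacelike principal planes.

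\begin{lemma}\label{L2}
Let $\Phi(y,\partial\chi)=0$ be $r$ analytic equations with $\Phi(0,0)=0$, and let $W\subset\mathbb R^4$ have dimension $r$. Suppose that, for some covector $k$, the derivative of $\Phi$ at $(0,0)$ along $\partial_a\chi^b=k_a\xi^b$ is nonzero for all $0\neq\xi\in W$. Then there is a local analytic solution with values in $W$ and $\partial\chi(p)=0$.
\end{lemma}

To see this, take linear coordinates $(s,w^i)$ with $ds=k$. The implicit function theorem gives $\partial_s\chi=H(y,\partial_w\chi)$ with $H(0,0)=0$. The Cauchy--Kovalevskaya theorem, with $\chi=0$ on $s=0$, gives the solution. The resulting chart has $g_{ab}(p)=\eta_{ab}$, so $x^0$ is a time function near $p$.

\subsection{Fixed gauge}

The group $SO(3,\mathbb C)$ is transitive on nonzero vectors with a given square. By Eq.\ (\ref{inv}), a field $F(p)\neq0$ is therefore matched at $p$ by some observer if and only if
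\be
   \langle F,F\rangle_{\hat g}=\langle F,F\rangle_g,\qquad
   (\sqrt{-g}-1)\,\bE\cdot\bB=0 .
   \label{criterion}
\ee
Let $\Delta=\langle\cdot,\cdot\rangle_{\hat g}-\langle\cdot,\cdot\rangle_g$, a symmetric bilinear form on two-forms.

\begin{lemma}\label{L3}
If $\Delta=O(n)$ with $n\ge1$, then $\hat g=g+O(n)$.
\end{lemma}

The map $N=g\hat g^{-1}$ on covectors induces $1+O(n)$ on two-forms. So $N(p)$ preserves every plane, hence every line, and $N(p)=\pm1$. The signature excludes $-1$. If $N-1$ had a lowest Taylor term $A$ of degree below $n$, then $A\mu\wedge\nu+\mu\wedge A\nu=0$ for all covectors $\mu,\nu$. This makes $A$ a multiple of the identity, and then zero.

Thus, unless $g_{ab}(p)=\eta_{ab}$, the fields that can be matched at $p$ lie on a proper quadric. This is the exact form of the conclusion of \cite{HN1} in a given gauge. For a given field, however, Eq.\ (\ref{criterion}) is only two conditions on four coordinate functions.

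\subsection{One field}

\begin{theorem}\label{T1}
Let $g$ and $F$ be smooth.

(a) Suppose that $F$ is non-null at $p$, or that $F(p)\ne0$ and $\bE\cdot\bB=0$ near $p$. Then some smooth chart and observer match $F$ near $p$.

(b) Let $K$ be a closed ball in $\mathbb R^4$, $K'$ a larger concentric one, and $F^0$ a constant non-null field. There are $n$ and $\delta>0$ such that $F$ can be matched on all of $K$ whenever $g-\eta$ and $F-F^0$ are smaller than $\delta$ in $C^n(K')$.
\end{theorem}

The events covered by (a) form an open dense subset of $\{F\neq0\}$. Part (b) covers a whole laboratory with a nearly uniform field, to all orders in the weak gravity.

Suppose first that $\bE\cdot\bB=0$ near $p$. Then $\hat\bE\cdot\hat\bB=0$ in every chart, and only Eq.\ (\ref{gram}) has to be solved. Since $T^{00}>0$, the tensor $F^{ca}F_c{}^b$ is nonzero at $p$. Choose $k$ and $\xi$ with $F^{ca}F_c{}^bk_a\xi_b\ne0$, and put $\chi^a=\varphi\,\xi^a$. Equation (\ref{gram}) becomes one first-order equation for $\varphi$, which by Eq.\ (\ref{var}) is non-characteristic for $k$. The method of characteristics gives a smooth solution with $d\varphi(p)=0$, and Lemma \ref{L1} gives the observer. The non-null case and part (b) are proved in Appendix \ref{sec:smooth}.

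\subsection{Two fields}

\begin{theorem}\label{T2}
Let $g$, $F_1$ and $F_2$ be analytic, with $F_1$ and $F_2$ independent at $p$. Then one analytic chart and one observer match both fields near $p$. In particular, every analytic field with $F(p)\ne0$ can be matched near $p$.
\end{theorem}

The last assertion follows by adjoining any independent second field. For the first, Eqs.\ (\ref{vol}) and (\ref{gram}) are four equations for four functions. By Eq.\ (\ref{var}) and Lemmas \ref{L1} and \ref{L2}, it suffices to find $k$ such that
\be
   k,\quad T_{11}k,\quad T_{12}k,\quad T_{22}k
   \label{four}
\ee
are linearly independent at $p$.

In spinor form $T_{\alpha\beta}$ is proportional to the real part of $\phi_\alpha\otimes\bar\phi_\beta$, where $\phi_\alpha$ is the Maxwell spinor. The three tensors are therefore linearly independent. We shall place them in a four-dimensional space ${\cal T}$ of symmetric tensors, such that $S\mapsto Sk$ is an isomorphism from ${\cal T}$ to the tangent space for generic $k$. Let $S_k\in{\cal T}$ solve $S_kk=k$. The vectors (\ref{four}) are dependent only if $S_k$ lies in the span of the $T_{\alpha\beta}$. It is thus enough to show that the $S_k$ span ${\cal T}$.

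The complex plane spanned by $\bZ_1$ and $\bZ_2$ has a normal vector. Up to scale, $SO(3,\mathbb C)$ brings it to $(0,0,1)$ or $(1,i,0)$. Write $g=-2du\,dv+(dz^1)^2+(dz^2)^2$ at $p$, and let $m,n=1,2$ label the transverse directions.

{\it Non-null normal.} Both fields have the form $du\wedge\mu+dv\wedge\nu$ with transverse $\mu,\nu$. Their stress tensors lie in the space ${\cal T}$ with nonzero components
\[
   S_{uu},\quad S_{vv},\quad S_{z^1z^1}=-S_{z^2z^2}=C,\quad S_{z^1z^2}=D .
\]
Write $k^1+ik^2=\kappa e^{i\psi}$. For $k^uk^v\kappa\ne0$ the map $S\mapsto Sk$ is invertible, and $S_k$ is given by
\be
   S_{uu}=-\frac{k^v}{k^u},\quad S_{vv}=-\frac{k^u}{k^v},\quad C+iD=e^{2i\psi}.
\ee
These four real functions of $k$ are linearly independent, so the $S_k$ span ${\cal T}$.

{\it Null normal.} Both fields have the form $du\wedge\mu+a\,du\wedge dv+b\,dz^1\wedge dz^2$. Now ${\cal T}$ has nonzero components
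\[
   S_{uu},\quad S_{um},\quad S_{uv}=C,\quad S_{mn}=C\delta_{mn}.
\]
For $k^u\neq0$ the map is triangular and invertible, and $S_k$ is given by
\be
   C=-1,\quad S_{um}=\frac{2k^m}{k^u},\quad S_{uu}=-\frac{2\kappa^2}{(k^u)^2}.
\ee
These functions are again linearly independent. This proves the theorem.

\subsection{Coordinate frame, normal frame and sources}

With only one field, the remaining freedom can be spent on the further requirements raised in \cite{HN1}.

\begin{theorem}\label{T3}
Let all data be analytic and $F(p)\ne0$. Each of the following holds near $p$, in its own chart.

(a) There is a chart in which $U=\partial_0$ is a unit vector and the coordinate components satisfy $F_{ib}U^b=\hat E_i$ and $F^*_{ib}U^b=\hat B_i$.

(b) Let $U$ be any given four-velocity field for which $\bE\times\bB\ne0$ at $p$, and let $t$ be any function with $c\,\partial_at=-U_a$ at $p$. Then $F$ is matched by a chart with $x^0=ct$ and an observer with $e_0=U$.

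(c) Let $F$ be non-null at $p$, with $J(p)$ in neither principal plane. Then $F$ is matched by a chart and an observer for which also $\sqrt{-g}=1$ and $J^a=(\varrho c,j_i)$.
\end{theorem}

Part (a) supplies the frame four-vector sought in \cite{HN1}, in the convention of that paper. In (b) we may take the normal observer of any slicing, rescaling $t$ by a constant. A change of spatial coordinates alone then makes the special relativistic fields equal to the normal-frame fields on suitably oriented axes. In the gauge (c), Maxwell's equations for the {\it measured} quantities are exactly
\bea
   &&\nabla\cdot(\bE+{\bf P})=\varrho,
   \nonumber\\
   &&(\bE+{\bf P})_{,0}-\nabla\times(\bB-{\bf M})=-{\bf j}/c,
   \nonumber\\
   &&\nabla\cdot\bB=0,\qquad \bB_{,0}+\nabla\times\bE=0,
   \label{axion}
\eea
where $F^{0i}=E_i+P_i$ and $F^{ij}=\epsilon_{ijk}(B_k-M_k)$.

We prove the three parts with Lemma \ref{L2}. Under $\partial_a\chi^b=k_a\xi^b$, the coordinate components at $p$ change by $\delta F_{ab}=-k_a\xi^cF_{cb}-k_b\xi^cF_{ac}$. For $\xi^0=0$ this gives
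\bea
   &&\delta\hat\bE=-\bk\,(\bxi\cdot\bE)+k_0\,\bB\times\bxi,
   \nonumber\\
   &&\delta\hat\bB=-\bB\,(\bk\cdot\bxi)+\bxi\,(\bk\cdot\bB).
   \label{dEB}
\eea
The change of $F^*_{i0}$ follows from the first line by $(\bE,\bB)\to(\bB,-\bE)$.

(a) Choose the tetrad at $p$ so that $\bB\ne0$, boosting it if necessary. We must solve the four equations $g_{00}=-1$ and $F^*_{i0}=\hat B_i$; the electric condition is then automatic. Take $k_0\neq0$ and $\bk=\bB$. The first linearized equation gives $\xi^0=0$. The others give $B^2\bxi+k_0\bE\times\bxi=0$, whose product with $\bxi$ gives $\bxi=0$.

(b) Take $y^0=ct$ and let $W$ be the space of spatial vectors. We solve Eq.\ (\ref{vol}) together with $\hat B^2=B^2$ and $\hat E^2=E^2$, where $\bE$ and $\bB$ refer to $U$. The linearized equations are equivalent to
\bea
   &&\bk\cdot\bxi=0,\qquad (\bk\cdot\bB)(\bB\cdot\bxi)=0,
   \nonumber\\
   &&k_0(\bE\times\bB)\cdot\bxi=(\bk\cdot\bE)(\bE\cdot\bxi).
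\eea
Take $k_0\ne0$ and $\bk$ in the plane of $\bE$ and $\bB$, neither parallel nor orthogonal to $\bB$. The first two equations make $\bxi$ normal to that plane, and the third makes it vanish. Equation (\ref{inv}) gives $\hat\bE\cdot\hat\bB=\bE\cdot\bB$. Lemma \ref{L1}, with $G=SO(3)$ and $r=3$, then rotates the axes into place.

(c) Let $f_a=F_{ab}J^b$, and let subscripts $1,2$ denote projections on the principal planes. We add to Eqs.\ (\ref{vol}) and (\ref{gram}) the conditions that $J^a$ and $f_a$ have the same norms in $\hat g$ as in $g$. The linearized equations are equivalent to
\[
   k\cdot\xi=(Tk)\cdot\xi=(k\cdot J)(J\cdot\xi)=(k\cdot f)(f\cdot\xi)=0 .
\]
Their determinant is a nonzero multiple of
\[
   (k\cdot J)(k\cdot f)\big[(k_1\wedge J_1)(k_2\wedge f_2)-(k_1\wedge f_1)(k_2\wedge J_2)\big],
\]
where $\wedge$ is the area in the respective plane. Both $J_1$ and $J_2$ are nonzero. If $f_2\ne0$, it is orthogonal to $J_2$, and the bracket is nonzero for $k_2=J_2$ and generic $k_1$. If $f_2=0$, then $f_1\ne0$ and the second term is generically nonzero. So the determinant is a nonzero polynomial in $k$.

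Lemma \ref{L1} applies to $(F,J)$ with $I=(\bZ\cdot\bZ,J^2,f^2)$. In a frame with $\bE\parallel\bB$ we have $J^2=J_1^2+J_2^2$ and $f^2=-E^2J_1^2+B^2J_2^2$, so $dI$ has rank four. The generators fixing $F$ are a boost in plane 1 and a rotation in plane 2. No nonzero combination of them fixes $J$, so the orbit has dimension six. This completes the proof.

The condition $\bE\times\bB\neq0$ in (b) cannot be dropped. Comoving observers in an expanding flat Friedmann universe see a homogeneous magnetic field with $\bE=0$ and $B\propto a^{-2}(t)$. In a matching chart $\hat\bE=0$, so Faraday's law gives $\partial_0\hat\bB=0$. This is impossible for $x^0=ct$.

\subsection{Three fields}

\begin{theorem}\label{T4}
Let $g$ be smooth, with nonzero Riemann tensor at $p$. There are three Maxwell fields, independent at $p$, that no smooth chart and observer match simultaneously in any neighborhood of $p$. They are analytic if $g$ is.
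\end{theorem}

The fields are the three uniform magnetic fields of a suitable proper detector frame. Take Fermi normal coordinates \cite{MM} along a geodesic with four-velocity $U$ at $p$, and rotate the spatial axes with constant angular velocity $\bOm$. Call the result $(\tau,y^i)$ and set
\be
   F_{(i)}=\tfrac12\epsilon_{ikl}\,dy^k\wedge dy^l .
   \label{triple}
\ee
These forms are closed and independent at $p$. Their currents are defined by the inhomogeneous equations.

The Fermi metric differs from $\eta$ by terms quadratic in the spatial coordinates, and a uniformly rotating flat metric is independent of $\tau$. Hence $\gamma^{ij}=g^{-1}(dy^i,dy^j)$ satisfies
\be
   \gamma^{ij}(\tau,{\bf y})=\gamma^{ij}(0,{\bf y})+O(3).
   \label{rigid}
\ee

Suppose that some chart matches the three fields, and put $\hat\gamma^{ij}=\hat g^{-1}(dy^i,dy^j)$. The matrix $\langle F_{(i)},F_{(j)}\rangle_g$ is the cofactor matrix of $\gamma^{ij}$, and similarly for $\hat g$. Equation (\ref{gram}) thus gives $\hat\gamma^{ij}=\pm\gamma^{ij}$. A Lorentzian metric has no negative definite three-plane, so the sign is plus.

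In both inverse metrics, replace this common block by $\gamma^{ij}(0,{\bf y})$. By Eq.\ (\ref{rigid}), neither metric changes to second order at $p$. For both modified metrics, $(\tau,{\bf y})\mapsto{\bf y}$ is a submersion with timelike fibers onto the same Riemannian three-space, and it is isometric on horizontal vectors.

O'Neill's formula \cite{ONeill} states that, for orthonormal horizontal $X,Y$, the sectional curvature of the base is that of the total space plus $\frac34$ of the squared norm of the vertical part of $[X,Y]$. Let $\bn$ be the unit normal of the plane in the base, and $\bom$ the vorticity of the fibers. That vertical part is timelike with length $2|\bom\cdot\bn|$, so
\be
   K_{\rm base}(\bn)=K(\bn)-3(\bom\cdot\bn)^2 .
\ee
For $g$ we have $\bom=\bOm$ at $p$. For $\hat g$ we have $K=0$ and some vorticity $\hat\bom$. Equating the two expressions gives
\be
   K(\bn)-3(\bOm\cdot\bn)^2=-3(\hat\bom\cdot\bn)^2
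   \quad\mbox{for all }\bn .
   \label{obstruction}
\ee
Here $K(\bn)$ is the sectional curvature of $g$ on the plane orthogonal to $U$ and $\bn$. It is a quadratic form in $\bn$ and does not depend on $\bOm$.

We can choose $U$ with $K\not\equiv0$. Otherwise the polynomial $R_{abcd}X^aY^bX^cY^d$ would vanish on the open set of pairs spanning spacelike planes, and the Riemann tensor would vanish. If $K$ is not of the form $-3({\bf v}\cdot\bn)^2$, take $\bOm=0$. If it is, take $\bOm$ linearly independent of ${\bf v}$, so that the left side of Eq.\ (\ref{obstruction}) has rank two. In either case Eq.\ (\ref{obstruction}) fails, which proves the theorem.

In vacuum, $K(\bn)=-R_{0i0j}n^in^j$ is traceless. Any nonzero tidal field is then an obstruction, with $\bOm=0$. In this case the currents can be removed if we consider only charts with $g_{ab}(p)=\eta_{ab}$, like those of Theorem \ref{T2}. Appendix \ref{sec:jets} gives source-free fields equal to $F_{(i)}+O(2)$. Since $\Delta(p)=0$, matching them gives $\Delta(F_{(i)},F_{(j)})=O(3)$. Hence $\hat\gamma^{ij}=\gamma^{ij}+O(3)$, and the same argument applies.

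\subsection{Zeros of a field}

The hypothesis $F(p)\ne0$ in Theorems \ref{T1} and \ref{T2} is needed in every curved spacetime.

\begin{theorem}\label{T5}
For every smooth $g$ and every $p$ there is a source-free Maxwell field $F$ near $p$, vanishing at $p$, with the following property. If a smooth chart and an observer match $F$ near $p$, then $g_{ab}=\eta_{ab}+O(3)$ in that chart. In particular, the Riemann tensor vanishes at $p$.
\end{theorem}

Let $A$ run over the six pairs $(i,\pm)$, and put
\be
   u_A=y^0\pm y^i,\qquad \Theta_A=du_A\wedge dy^{i+1},
\ee
with $i+1$ taken cyclically in $\{1,2,3\}$. The $\Theta_A$ form a basis of two-forms. Any three $du_A$ are linearly independent, because a plane contains at most two null directions. Each $u_A^m\Theta_A$ is a plane wave in flat spacetime. By Appendix \ref{sec:jets} there is a source-free field
\be
   F=\sum_Au_A^m\Theta_A+O(m+1),\qquad m=60 .
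\ee

Matching requires $\Delta(F,F)=0$. Suppose that $\Delta$ has a lowest nonzero Taylor term of degree $d\le2$. The terms of degree $2m+d$ then give
\be
   \sum_{A\le B}c_{AB}\,u_A^mu_B^m=0,
   \label{syzygy}
\ee
with polynomials $c_{AB}$ of degree at most two, not all zero. We show that this is impossible.

Fix $A\ne B$. Each of the other twenty unordered pairs $\{C,D\}$, with $C=D$ allowed, omits $A$ or $B$. So there is a constant vector $V$ that annihilates $u_C$ and $u_D$ but not both of $u_A$ and $u_B$. The operator $\partial_V^3$ kills the $CD$ term. Applying all twenty operators, sixty derivatives in total, leaves only the $AB$ term.

Before each of these differentiations, that term is still divisible by $u_Au_B$. It therefore vanishes on a hyperplane transverse to the $V$ in question. A nonzero polynomial with this property is not annihilated by $\partial_V$. Hence $c_{AB}=0$. Only the six diagonal terms remain, and the same argument with $V(u_C)=0\ne V(u_A)$ gives $c_{AA}=0$.

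Thus $\Delta=O(3)$, and Lemma \ref{L3} gives $g=\hat g+O(3)$. We have not tried to minimize $m$.

\subsection{Weak gravity}

The matching gauge is explicit in the usual setting for wave detection. Take $g_{ab}=\eta_{ab}+h_{ab}$ and $F=B_0\,dx^2\wedge dx^3+\delta F$, with $h_{ab}$ and $\delta F$ of first order. To that order, Eq.\ (\ref{criterion}) is the single gauge condition
\be
   h_{22}+h_{33}=0,
\ee
whatever the induced field $\delta F$ may be.

For a transverse-traceless wave $h_{11}=-h_{22}=h(x^0-x^3)$, make the change $x^3\to x^3+\frac12H(x^0-x^3)$ with $H'=h$. The new metric has the orthonormal coframe
\bea
   &&\theta^0=dx^0+\tfrac12h\,dx^3,\quad\theta^1=(1+\tfrac12h)\,dx^1,
   \nonumber\\
   &&\theta^2=(1-\tfrac12h)\,dx^2,\quad\theta^3=(1+\tfrac12h)\,dx^3 .
\eea
Since $\theta^2\wedge\theta^3=dx^2\wedge dx^3$ to first order, this observer measures the fields (\ref{SR}). It moves along the third axis with velocity $-ch/2$ relative to the freely falling masses of the original gauge.

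One cannot in general match $F^*$ as well, which would remove ${\bf P}$ and ${\bf M}$ from Eq.\ (\ref{axion}). Writing $\theta^a=(\delta^a_b+\lambda^a{}_b)dx^b$, this would require $\lambda$ to preserve both $dx^0\wedge dx^1$ and $dx^2\wedge dx^3$. Then $h_{ab}=2\lambda_{(ab)}$ has two traceless diagonal blocks and no mixed components. The linearized curvature consequently obeys
\be
   R_{0123}=0,\qquad\sum_{a=0,1}\;\sum_{b=2,3}R^{ab}{}_{ab}=0 .
\ee
In vacuum the second condition is $R_{0101}=0$, which the wave above violates wherever $h''\neq0$. The pair $F,F^*$ is not independent, so there is no conflict with Theorem \ref{T2}.

%
%
%
\section{Discussion}

We have replaced the counting argument of \cite{HN1,HN2} by a sharp statement. At any curved event of an analytic spacetime, every independent pair of analytic fields admits an observer for the special relativistic definition, and some independent triples admit none. For a single analytic field, a local obstruction can occur only at a zero, and at a zero it can detect any nonzero curvature.

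For a given nonvanishing field, then, the definition does have a frame four-vector in a suitable gauge, and the sources are defined by projection on it. The modification of the homogeneous equations can be removed for that field. It cannot be removed by matching all fields at once. Theorems \ref{T1} and \ref{T2} do not use the field equations, so they apply equally to the definition based on $F^*_{ab}$ considered in \cite{HN1}.

These results do not justify reading $F_{ab}$ as the signal in an arbitrary gauge. In a fixed gauge, Eq.\ (\ref{criterion}) generically fails. Even when it holds, the matching observer need not move with the apparatus, whose motion must be found as in \cite{RSS,Gue}. Theorem \ref{T3}(b) allows that motion to be prescribed where the Poynting vector is nonzero, but the orientation of the axes is then fixed by the construction.

Apart from Theorem \ref{T1}(b), our existence results are local. We have not proved smooth versions of Theorems \ref{T2} and \ref{T3}. For one smooth field, the only nonzero case left open is an event where the field is null and $\bE\cdot\bB$ does not vanish identically nearby.

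\appendix
%
%
%
\section{Smooth solutions}
\label{sec:smooth}

We prove Theorem \ref{T1}(b). The non-null case of (a) follows from it, because $g_{ab}(\varepsilon y)$ and $F_{ab}(\varepsilon y)$ tend to $\eta_{ab}$ and $F_{ab}(p)$ in every $C^n(K')$ as $\varepsilon\to0$. A matching chart for the rescaled data scales back to one for the original data.

We use the following results from \cite{Hamilton}.
\begin{itemize}
\item Smooth functions on a compact manifold with boundary form a tame space, and nonlinear differential operators are smooth tame maps (Part II).
\item If a smooth tame family of invertible linear maps has a continuous tame inverse, that inverse is smooth tame (Part II, Sec.\ 3.1).
\item A smooth tame map between tame spaces, whose derivative has a smooth tame family of right inverses on an open set, has a continuous local right inverse there (Part III, Theorem 1.1.3).
\end{itemize}

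Choose linear coordinates $(s,w^i)$ such that both projections of $ds$ on the principal planes of $F^0$ have nonzero norm. Make the $w^i$ periodic with large periods, so that $K'$ lies in ${\cal N}=[-L,L]\times\mathbb T^3$. Multiply $g-\eta$ and $F-F^0$ by a fixed cutoff equal to one on $K$ and supported in $K'$. Tensors are represented by their $y$-components, which are functions on ${\cal N}$; the two-form need not be closed. Define
\be
   {\cal P}(\chi,F)=\big(F,\ \ln\det(1+\partial\chi),\ \langle F,F\rangle_{\hat g}\big),
\ee
with $\hat g=\eta_{ab}\,d(y^a+\chi^a)\,d(y^b+\chi^b)$. Equations (\ref{vol}) and (\ref{gram}) read
\be
   {\cal P}(\chi,F)=\big(F,\ \ln\sqrt{-\det g},\ \langle F,F\rangle_g\big),
   \label{target}
\ee
where the determinant is taken in the coordinates $y$. The right side is close to ${\cal P}(0,F^0)$.

We construct a right inverse of the derivative for $(\chi,F)$ in a $C^3$ neighborhood of $(0,F^0)$. The first slot prescribes $\delta F$, whose contribution to the third slot is then known. By Eq.\ (\ref{var}) and $T=\rho(\Pi_2-\Pi_1)$, the remaining equations are equivalent to
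\be
   \Pi_\alpha^{ab}\,\hat\nabla_a\xi_b=\sigma_\alpha,\qquad\alpha=1,2,
\ee
with given $\sigma_\alpha$. The projectors refer to $\hat g$ and depend smoothly on $(\partial\chi,F)$, since $\rho>0$.

Put $X_\alpha=\Pi_\alpha\hat\nabla s$ and $\xi=\varphi_1X_1+\varphi_2X_2$. Because $\Pi_1X_2=\Pi_2X_1=0$, we obtain
\be
   X_\alpha^a\partial_a\varphi_\alpha
   +\sum_\beta\big(\Pi_\alpha^{ab}\hat\nabla_aX_{\beta b}\big)\varphi_\beta=\sigma_\alpha .
\ee
By our choice of $s$, $X_\alpha(s)$ is nowhere zero. Dividing by it gives
\be
   \Big(\partial_s+b_\alpha^i\frac{\partial}{\partial w^i}\Big)\varphi_\alpha
   +\sum_\beta c_{\alpha\beta}\varphi_\beta=\tilde\sigma_\alpha .
   \label{transport}
\ee
The coefficients are differential expressions in $(\chi,F)$, bounded in $C^1$ on our neighborhood.

Integration along the two families of characteristics turns Eq.\ (\ref{transport}) into a Volterra system. It has a unique smooth solution on ${\cal N}$ for given $q=(\tilde\sigma,\varphi|_{s=-L})$. Write $\|\cdot\|_n$ for $C^n$ norms. Gronwall's inequality, applied to the equation and its first derivatives, gives $\|\varphi\|_1\le C\|q\|_1$.

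Now differentiate $n$ times in $w$. The principal part is unchanged. By interpolation, the other terms containing $\varphi$ are bounded on each slice by $C_n[\|\varphi\|_n+(\|b\|_n+\|c\|_n)\|\varphi\|_1]$. We apply Gronwall's inequality again and recover the $s$-derivatives from the equation, which gives
\be
   \|\varphi\|_n\le C_n\big[\|q\|_n+(\|b\|_n+\|c\|_n)\|q\|_1\big].
\ee
The solution operator is therefore tame. The same estimate, applied to the difference of two solutions, shows that it is continuous, so it is smooth tame. Taking $\varphi|_{s=-L}=0$ and $\delta\chi^a=\xi(x^a)$ gives the required right inverse.

Equation (\ref{target}) thus has a small smooth solution whenever its right side lies in some $C^\infty$ neighborhood of ${\cal P}(0,F^0)$. Such a neighborhood contains a $C^n$ ball for some $n$. As $\partial\chi$ is small and $K$ is convex, $x=y+\chi$ is a chart on $K$. Take as reference tetrad the orthonormalization of $\partial/\partial y^a$. Both $\bZ$ and $\hat\bZ$ stay close to the value for $F^0$, so Lemma \ref{L1} gives a matching observer on all of $K$.

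%
%
%
\section{Source-free fields with a given leading term}
\label{sec:jets}

Let $F^{(m)}$ be a flat source-free solution whose components are homogeneous polynomials of degree $m$ in $y$. As in \cite{HN1}, put $F^*_{ij}=-\epsilon_{ijk}\breve E_k$ and $F^*_{0i}=-\breve B_i$, here in the coordinates $y$. The source-free equations in the metric $g$ are
\bea
   &&\nabla\cdot\hat\bB=0,\qquad\hat\bB_{,0}=-\nabla\times\hat\bE,
   \nonumber\\
   &&\nabla\cdot\breve\bE=0,\qquad\breve\bE_{,0}=\nabla\times\breve\bB .
\eea
The pair $(\hat\bE,\breve\bB)$ is a linear function of $(\breve\bE,\hat\bB)$, which is the identity wherever $g_{ab}=\eta_{ab}$.

The constraints do not contain the metric. The electric and magnetic parts of $F^{(m)}$ on $y^0=0$ are therefore admissible data for $(\breve\bE,\hat\bB)$, and the Cauchy problem has a smooth solution near $p$. The evolution equations determine its time derivatives at $p$ recursively. All derivatives of order below $m$ vanish, and those of order $m$ obey the flat equations. Hence $F=F^{(m)}+O(m+1)$.

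If $g_{ab}=\eta_{ab}+O(2)$, the terms of degree $m+1$ also obey the flat equations, with zero data. In that case $F=F^{(m)}+O(m+2)$.

%
%
\end{document}
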